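\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ball}{\mathsf B}

\begin{document}

\vglue30pt
\centerline{\large\bf Critical dimension for the total disconnectedness}
\smallskip
\centerline{\large\bf of super-tree random measures}
\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small
\noindent{\slshape\bfseries Summary.} Consider a $B$-ary super-tree random measure in $\mathbb R^d$ whose offspring distribution has mean $B^{2/\beta}$. Perkins and S\'enizergues proved that its support is totally disconnected when $d\ge \frac4\beta-1$, and suggested that this condition is sharp. We show that it is sharp in no dimension $d\ge2$: for an absolute constant $c>0$, the condition $(1+c)d\ge\frac4\beta-1$ suffices for all $B$ and all offspring distributions. For $B=2$ and the usual offspring distributions, the critical dimension is $(\kappa_*+o(1))/\beta$ as $\beta\to0$, with an explicit constant $\kappa_*=3.653\ldots$ We also find that the critical probability of dyadic Mandelbrot percolation is $(0.7307\ldots+o(1))^d$ as $d\to\infty$.
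\par}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper concerns the connected subsets of a random Cantor set generated by a branching random walk with geometrically decreasing steps.

Let $d\ge1$ and $B\ge2$ be integers. Let $Z$ be a random variable in $\{0,1,2,\ldots\}$ with mean $\mu\in(1,\infty)$, and define $\beta>0$ by
\[
\mu=B^{2/\beta}.
\]
Generation $0$ consists of one particle, which occupies the cube $[0,1]^d$. A particle of generation $n$ occupies a closed cube of side $B^{-n}$, which we divide into $B^d$ equal closed subcubes. The particle has a number of children distributed as $Z$, and each child picks one of these subcubes uniformly. All offspring numbers and choices are independent, so several particles may occupy the same cube. Let $F_n$ be the union of the cubes occupied in generation $n$, and let
\[
F:=\bigcap_{n\ge0}F_n .
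\]
When $Z$ has finite variance, the measure giving mass $\mu^{-n}$ to each particle of generation $n$ converges almost surely. Its limit is the \emph{$B$-ary classical super-tree random measure} of Allouba, Durrett, Hawkes and Perkins \cite{ADHP}, and $F$ is its closed support (see \cite[Theorem 2.6]{PS}). We say that $F$ is \emph{totally disconnected} if none of its connected subsets contains two points. We say that $F$ \emph{percolates} if one of them meets both $\{0\}\times[0,1]^{d-1}$ and $\{1\}\times[0,1]^{d-1}$.

Perkins and S\'enizergues \cite[Theorem 1.9]{PS} proved that $F$ is almost surely totally disconnected if
\begin{equation}\label{PScond}
d\ge\frac4\beta-1 .
\end{equation}
In \cite[Remark 1.10]{PS} they express the belief that \eqref{PScond} may be sharp. Our first result shows that no choice of $B$ and $Z$ makes it sharp when $d\ge2$.

\begin{theorem}\label{thm:all}
There is an absolute constant $c>0$ such that, for all $d\ge2$, all $B\ge2$ and every offspring distribution, $F$ is almost surely totally disconnected if
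\[
(1+c)\,d\ge\frac4\beta-1 .
\]
\end{theorem}

In the dyadic case we can locate the true threshold. Let $h(x):=-x\log_2x-(1-x)\log_2(1-x)$, and let $\gamma_*$ be the unique solution in $(\frac14,\frac12)$ of
\begin{equation}\label{gammastar}
h(1-2\gamma_*)=\gamma_* .
\end{equation}
Put $\kappa_*:=2/(1-\gamma_*)$. Numerically, $\gamma_*=0.4525\ldots$ and $\kappa_*=3.653\ldots$ Fix a sequence $(A_j)_{j\ge1}$ in $[1,\infty)$ and consider the condition
\begin{equation}\label{assumption}
\EE[Z^j]\le A_j\,\mu^j,\qquad j\ge1 .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $B=2$ and $\varepsilon>0$. There is $d_0$, depending only on $\varepsilon$ and $(A_j)$, such that the following holds for all $d\ge d_0$ and every offspring distribution satisfying \eqref{assumption}.

{\rm(i)} If $d\ge(\kappa_*+\varepsilon)/\beta$, then $F$ is almost surely totally disconnected.

{\rm(ii)} If $d\le(\kappa_*-\varepsilon)/\beta$, then $F$ percolates with positive probability, and almost surely on $\{F\ne\emptyset\}$ it is not totally disconnected.
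\end{theorem}

\begin{remark}
A single sequence $(A_j)$ covers all Poisson, geometric and deterministic distributions. We use \eqref{assumption} only in Lemma \ref{lm:tuples} and in the second moment computation of Section 5. Theorem \ref{thm:all} requires nothing beyond $\mu<\infty$. \hfill$\Box$
\end{remark}

Our last result is about dyadic Mandelbrot percolation. There one divides $[0,1]^d$ into $2^d$ closed subcubes, retains each of them independently with probability $p$, and repeats this in every retained cube. Let $p_c(d)$ be the infimum of those $p$ for which the limit set percolates with positive probability.

\begin{theorem}\label{thm:mandelbrot}
We have
\[
\lim_{d\to\infty}p_c(d)^{1/d}=2^{-\gamma_*}=0.7307\ldots
\]
The same limit holds for the supremum of those $p$ for which the limit set is almost surely totally disconnected.
\end{theorem}

We now place these results in context. First, super-tree random measures with $\beta=1$ imitate super-Brownian motion at a fixed time. The support of the latter is totally disconnected for $d\ge4$ (Perkins \cite[Section III.6]{Perkins}), and the component of a typical point is trivial for $d\ge3$ (Tribe \cite{Tribe}). Dawson's question of total disconnectedness for $d\in\{2,3\}$ is open, and we do not answer it. Equality holds in \eqref{PScond} for $\beta=1$ and $d=3$, which led the authors of \cite{PS} to suggest that dimension three is critical for both models. By Theorem \ref{thm:all}, for the $B$-ary model this point lies strictly inside the totally disconnected phase.

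Second, in the opposite direction, \cite[Theorem 1.5]{PS} gives percolation for $d\ge3$, Poisson offspring, large $B$ and $\beta\le\frac2d+\varepsilon(d,B)$, by means of the results of Falconer and Grimmett \cite{FG} on Mandelbrot percolation as $B\to\infty$. Proposition \ref{pp:all}(i) below gives total disconnectedness as soon as $\frac2\beta\le d-\frac{C(d)}{\log B}$. Hence for large $B$ the critical dimension is close to $2/\beta$.

Third, for Mandelbrot percolation, counting neighbouring cubes along a face as in Chayes, Chayes and Durrett \cite{CCD} leads to the lower bound $2^{-1/2}=0.7071\ldots$ for the limit in Theorem \ref{thm:mandelbrot}. Ding, Gwynne and Zhuang \cite{DGZ} proved that the critical probability tends to $0$ as $d\to\infty$. We know of no earlier determination of the rate.

Equation \eqref{gammastar} has the following meaning. Suppose that a given subcube receives $2^{-\gamma d}$ children on average. Then the descendants of two touching cubes can stay in contact forever only if the cubes differ in at most $(1-2\gamma)d$ coordinates. Within its parent, a cube has about $2^{h(1-2\gamma)d}$ such neighbours, and long chains require that some of them be occupied.

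In Section 2 we introduce a contact graph on the particles, and reduce the three theorems to Propositions \ref{pp:all} and \ref{pp:sharp}. Section 3 contains the proof of the first proposition. Sections 4 and 5 treat the disconnectedness and the percolation parts of the second.

\medskip
{\bf Notation:} We write $|\cdot|$ for the $\ell^1$ norm, and $\ball(y,\rho):=\{z\in\Z^d:|z-y|\le\rho\}$. The letter $C$ denotes positive constants which may change from line to line; their dependence on the parameters is specified in each proof.

\section{On the particle system}

A \emph{cell} of generation $n$ is a point $y\in\Z^d$, standing for the cube $B^{-n}(y+[0,1]^d)$. Its parent is the cell $\pi y:=\lfloor y/B\rfloor$ of generation $n-1$, and this defines ancestors and subcells. If $X,X'$ are the ancestors of $y,y'$ lying $s$ generations earlier, then
\begin{equation}\label{dist}
|X-X'|\le|y-y'|,\qquad B^s(|X-X'|-d)\le|y-y'| .
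\end{equation}
We allow generation $0$ to be any finite family of particles, called \emph{roots}, placed in cells of $\Z^d$. Let $N_n(A)$ be the number of particles of generation $n$ in a set $A$ of cells, and let $\cF_n$ be the $\sigma$-field of generations $0,\ldots,n$. We shall use the parameters
\[
\lambda:=\mu B^{-d},\qquad\delta:=\frac4\beta-d,\qquad\text{so that}\quad B^d\lambda^2=B^\delta .
\]
A particle has on average $\lambda^s$ descendants in each of its subcells $s$ generations later, and \eqref{PScond} reads $\delta\le1$.

\begin{proposition}\label{pp:all}
There are positive constants $c_d$, $\varepsilon_0$ and $\varepsilon(d,B)$, with $\varepsilon_0$ absolute, such that for every offspring distribution $F$ is almost surely totally disconnected in each of the following cases:

{\rm(i)} $B\ge3$ and $\lambda\le c_d$;

{\rm(ii)} $d\ge2/\varepsilon_0$ and $\delta\le\varepsilon_0d$;

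{\rm(iii)} $d\ge2$ and $\delta\le1+\varepsilon(d,B)$.
\end{proposition}

\begin{proposition}\label{pp:sharp}
Let $B=2$ and $\gamma\in(0,\frac12)$. Assume \eqref{assumption}, and let $d$ be large in terms of $\gamma$ and $(A_j)$.

{\rm(i)} If $\gamma>\gamma_*$ and $\lambda\le2^{-\gamma d}$, then $F$ is almost surely totally disconnected.

{\rm(ii)} If $\gamma<\gamma_*$ and $\lambda\ge2^{-\gamma d}$, then $F$ percolates with positive probability. For such $\gamma$, so does Mandelbrot percolation with $p\ge2^{-\gamma d}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:all}, \ref{thm:sharp} and \ref{thm:mandelbrot}]
The hypothesis of Theorem \ref{thm:all} is $\delta\le1+cd$. If $c\le\varepsilon_0/2$, Proposition \ref{pp:all}(ii) covers all $d\ge2/\varepsilon_0$. For the finitely many other $d\ge2$ and small $c$, we have $\delta\le\frac32$ and hence $\lambda\le B^{-1/4}$. So part (i) covers all but finitely many pairs $(d,B)$, and part (iii) covers these if $c$ is small enough.

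For Theorem \ref{thm:sharp}, note that $\lambda=2^{-(1-2/(\beta d))d}$ and apply Proposition \ref{pp:sharp}. On $\{F\neq\emptyset\}$ the number of particles tends to infinity almost surely, and the particles of a generation produce independent scaled copies of $F$. This gives the last assertion of Theorem \ref{thm:sharp}(ii).

Finally, if $Z$ is Poisson, a particle sends at least one child to each of its subcubes independently with probability $1-e^{-\lambda}$. Keeping one child in each such subcube shows that $F$ contains a Mandelbrot percolation set with $p=1-e^{-\lambda}$; this comparison is also used in \cite{PS}. Theorem \ref{thm:mandelbrot} therefore follows from Proposition \ref{pp:sharp}.
\end{proof}

For a particle $u$, let $F(u)$ be the compact set defined as $F$ but from the descendants of $u$. Then $F(u)$ is the union of the $F(v)$ over the children $v$ of $u$. The \emph{contact graph} $\cG_n$ has the particles of generation $n$ as vertices, with an edge between $u\ne v$ when $F(u)\cap F(v)\ne\emptyset$. Paths are allowed to repeat vertices and to stay put. Thus the parents of a path in $\cG_{n+1}$ form a path in $\cG_n$. If a connected subset of $F$ meets $F(u)$ and $F(v)$, then $u$ and $v$ are joined by a path in $\cG_n$.

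\begin{lemma}\label{lm:edge}
Almost surely, for every $n$ and every edge of $\cG_n$, the cells $y,y'$ of its endpoints satisfy $|y-y'|_\infty\le1$ and $|y-y'|\le\delta$.
\end{lemma}

\begin{proof}
The first bound holds because the two cubes intersect. Consider two distinct particles in cells with $|y-y'|_\infty\le1$ and $|y-y'|=j>\delta$. After $s$ more generations, there are at most $3^dB^{s(d-j)}$ pairs of touching subcells, one in $y$ and one in $y'$. By independence, the mean number of pairs of descendants in touching cells is at most $3^dB^{s(d-j)}\lambda^{2s}=3^dB^{s(\delta-j)}$, which tends to $0$.
\end{proof}

\section{Proof of Proposition \ref{pp:all}}

Fix an integer $r\ge1$ with $r\ge\min(d,\lfloor\delta\rfloor)$. For a path $P$ in $\cG_n$ and $\ell\le n$, let $P_\ell$ be the sequence of the cells of its ancestors in generation $\ell$. By Lemma \ref{lm:edge}, the steps of $P_\ell$ have length at most $r$.

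Let $G^n_\ell(y,\rho)$ be the event that, for some path $P$ in $\cG_n$, the sequence $P_\ell$ starts at $y$, stays in $\ball(y,\rho+r)$ and ends at distance at least $\rho$ from $y$. These events decrease in $n$, and we put $G_\ell(y,\rho):=\bigcap_{n\ge\ell}G^n_\ell(y,\rho)$. This event depends only on the descendants of the particles of generation $\ell$ in $\ball(y,\rho+r)$. Several times we shall find, for each large $n$, cells in a fixed finite set at which events $G^n$ occur. The same cells then work for infinitely many $n$, so the corresponding events $G$ occur.

Let $a(\rho)\in[0,1]$ be the smallest number such that
\begin{equation}\label{defa}
\PP\big(G_0(x,\rho)\big)\le a(\rho)\,N_0\big(\ball(x,\rho+r)\big)
\end{equation}
for every $x$ and every finite family of roots. By the branching property, the same bound holds in generation $\ell$, conditionally on $\cF_\ell$. When estimating the left side of \eqref{defa}, we always delete the roots outside $\ball(x,\rho+r)$ and write $N$ for the number of remaining roots.

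Put $a:=a(6r)$. If $F$ has a connected subset with two points, then $G_\ell(y,6r)$ occurs for some $\ell$ and $y$. It therefore suffices to prove that $a=0$.

\subsection{One generation}

We first extract many disjoint crossings from a long one. This is a familiar step in continuum percolation, see for instance Gou\'er\'e \cite{Gouere}.

\begin{lemma}\label{lm:extract}
Consider a sequence of cells starting at $y_1$, with steps of length at most $r$, whose ends are at distance at least $15rk$. It contains cells $y_1,\ldots,y_k$, all at distance at least $6r$ from its last cell, such that $|y_{i+1}-y_i|\le15r$ and the balls $\ball(y_i,7r)$ are disjoint.
\end{lemma}

\begin{proof}
Let $y_{i+1}$ be the cell following the last visit to $\ball(y_i,14r)$. Inductively $|y_i-y_1|\le15r(i-1)$. So for $i\le k$ the last cell is at distance at least $15r$ from $y_i$, and the construction can continue.
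\end{proof}

\begin{lemma}\label{lm:onestep}
Let $k\ge1$ and $V\ge\#\ball(0,15r)$. Suppose that any two cells whose parents are at distance at least $\rho$ are at distance at least $15rk$. Then
\[
a(\rho)\le V^2B^{d/k}\lambda\,a .
\]
\end{lemma}

\begin{proof}
On $G_0(x,\rho)$, Lemma \ref{lm:extract} gives cells $y_1,\ldots,y_k$ of generation $1$, with $\pi y_1=x$, such that all the events $G_1(y_i,6r)$ occur. There are at most $B^dV^k$ choices of these cells. For each choice, the events are independent given $\cF_1$, and they all occur with conditional probability at most $\prod_iaN_1(\ball(y_i,7r))$.

Condition on the offspring numbers of the roots, and let $T$ be their sum. The children are placed independently and the balls are disjoint, so this product has mean at most $(aVB^{-d}T)^k$. The conditional probability of $G_0(x,\rho)$ is therefore at most
\[
\min\big\{1,\,(aV^2B^{d/k-d}\,T)^k\big\}\le aV^2B^{d/k-d}\,T .
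\]
It remains to use $\EE[T]=\mu N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:all}(i)]
Take $r=d$, $\rho=6d$, $k=\lfloor B/3\rfloor$ and $V=\#\ball(0,15d)$. Lemma \ref{lm:onestep} applies by \eqref{dist}. Since $B^{1/k}\le5$, we get $a\le5^dV^2\lambda a$. Thus $a=0$ when $\lambda<5^{-d}V^{-2}$.
\end{proof}

\subsection{High dimensions}

Adding an independent Poisson variable to $Z$ only enlarges $F$, so we may assume that $\delta=\varepsilon_0d\ge2$. In this subsection,
\[
r:=\lfloor\delta\rfloor,\qquad D:=120r,\qquad V:=2^{6D}\,\#\ball(0,6D),\qquad a':=a(D).
\]
Lemma \ref{lm:onestep} with $k=8$ gives
\begin{equation}\label{aprime}
a'\le V^2B^{d/8}\lambda\,a .
\end{equation}
We need a bound in the other direction. The difficulty is that the diameter of $P_\ell$ need not grow with $\ell$, because a path can turn around a face of large codimension. The next lemma shows that there are few places where this can happen.

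Fix a cell $x$ of generation $0$. Call a cell $y$ of generation $\ell$ \emph{pinned} if there are cells $X,X'\in\ball(x,7r)$ of generation $0$, with $|X-X'|\ge3r$, such that $y$ is a subcell of $X'$ and is within distance $6D$ of a subcell of $X$ of generation $\ell$. By \eqref{dist}, the parent of a pinned cell is pinned.

\begin{lemma}\label{lm:pinned}
There are at most $V^3B^{\ell(d-3r)}$ pinned cells in generation $\ell$.
\end{lemma}

\begin{proof}
Fix $X,X'$, in at most $V^2$ ways. Let $J:=\{i:X_i\ne X'_i\}$ and $e:=|X-X'|-\#J$. For $i\in J$, let $t_i$ be the distance from $y_i$ to that extreme value of the $i$-th coordinate, among the subcells of $X'$, which faces $X$. The distance from $y$ to the subcells of $X$ is at least $eB^\ell+\sum_{i\in J}t_i$.

Hence $(y_i)_{i\in J}$ takes at most $\#\ball(0,6D)$ values, and $B^{\ell e}\le2^{eB^\ell}\le2^{6D}$. The other coordinates take $B^{\ell(d-\#J)}\le B^{\ell(d-3r)}B^{\ell e}$ values.
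\end{proof}

\begin{lemma}\label{lm:reverse}
We have $a^2\le4V^7B^\delta\mu\,(a')^2$.
\end{lemma}

\begin{proof}
For each generation $\ell$ and cell $y$, choose a particle $\omega_\ell(y)$ uniformly among those of generation $\ell$ in $\ball(y,D+r)$, if there are any. Make these choices independently given the particle system. By \eqref{defa}, for each particle $w$ of generation $\ell$,
\begin{equation}\label{witness}
\PP\big(G_\ell(y,D),\ \omega_\ell(y)=w\,\big|\,\cF_\ell\big)\le a' .
\end{equation}
The \emph{colour} of $(\ell,y)$ is the cell of the root from which $\omega_\ell(y)$ descends.

For cells $y,z$ of generation $\ell$ with $2D+2r<|y-z|\le3D$, let $H_\ell(y,z)$ be the following event: for $(\ell',y')=(\ell,y)$, or for $\ell'=\ell+1$ and some $y'$ with $\pi y'=y$, both $G_\ell(z,D)$ and $G_{\ell'}(y',D)$ occur, and $(\ell,z)$ and $(\ell',y')$ have different colours.

\medskip
{\bf First step:} almost surely on $G_0(x,6r)$, some $H_\ell(y,z)$ occurs with $\ell\ge1$ and $\pi y$ pinned.

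Call two particles of the same generation a \emph{close pair} if their cells are within distance $6D$ while the cells of their roots are at distance at least $3r$. Note that
\begin{equation}\label{geom}
B^{d-3r}\lambda^2=B^{\delta-3r}\le\tfrac12 .
\end{equation}
By Lemma \ref{lm:pinned}, the mean number of close pairs in generation $\ell$ is at most $V^4N^22^{-\ell}$. So almost surely some generation $n_0$ has no close pair.

Let $n>n_0$ and let $P$ realize $G^n_0(x,6r)$. The ends of $P_0$ are at distance at least $6r$, so $P_{n_0}$ has diameter larger than $6D$. Let $\ell_0\in[1,n_0]$ be the first generation in which the diameter exceeds $6D$. Every cell of $P_0$ is at distance at least $3r$ from one of its ends. Hence all the cells of $P_{\ell_0-1}$ are pinned.

Let $\ell_0\le\ell\le n$ and $y\in P_\ell$. Some cell of $P_\ell$ is at distance more than $3D$ from $y$. Therefore $G^n_\ell(y,D)$ occurs, and there is $z(y)\in P_\ell$ with
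\[
2D+3r<|y-z(y)|\le2D+4r .
\]
Suppose that two consecutive cells $y,\tilde y$ of $P_{\ell_0}$ have different colours. Then one of them differs in colour from $z(y)$, and we have the required configuration in generation $\ell_0$.

Otherwise all the cells of $P_{\ell_0}$ have the same colour $X$. Choose an end of $P$ whose root is at distance at least $3r$ from $X$, and let $y_\ell$ be the cell of its ancestor in generation $\ell$. If $(\ell,y_\ell)$ has colour $X$, then $y_\ell$ is pinned, and this ancestor forms a close pair with $\omega_\ell(y_\ell)$. This is impossible for $\ell=n_0$. So for some $\ell\in[\ell_0,n_0)$ the colour of $(\ell,y_\ell)$ is $X$ and that of $(\ell+1,y_{\ell+1})$ is not. One of the two differs from the colour of $(\ell,z(y_\ell))$, and again we have the required configuration.

The generations and cells found belong to a finite set which does not depend on $n$, and the colours do not depend on $n$. This completes the first step.

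\medskip
{\bf Second step:} the probability of $H_\ell(y,z)$.

Given $\cF_\ell$, the event and the colour attached to $(\ell,z)$ are independent of those attached to $(\ell',y')$. Indeed, by \eqref{dist} they involve the descendants of the particles in the disjoint balls $\ball(z,D+r)$ and $\ball(y,D+r)$.

Let $w$ be a particle of generation $\ell$. It has on average at most $V\lambda$ children in $\ball(y',D+r)$. Apply \eqref{witness} in generation $\ell+1$ and sum over the $B^d$ children $y'$ of $y$. We find that the conditional probability that, for some such $y'$, the event $G_{\ell+1}(y',D)$ occurs and $\omega_{\ell+1}(y')$ is a child of $w$, is at most $V\mu a'$.

It follows that $\PP(H_\ell(y,z)\,|\,\cF_\ell)$ is at most $(1+V\mu)(a')^2$ times the number of pairs of particles, one in each of the two balls, with different roots. Different roots evolve independently, so
\[
\PP\big(H_\ell(y,z)\big)\le2V\mu\,(a')^2\,(NV\lambda^\ell)^2 .
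\]
Combining the two steps with Lemma \ref{lm:pinned} and \eqref{geom}, we get
\begin{align*}
\PP\big(G_0(x,6r)\big)&\le\sum_{\ell\ge1}B^dV^3B^{(\ell-1)(d-3r)}\cdot V\cdot2V^3\mu\,(a')^2N^2\lambda^{2\ell}\\
&\le4V^7B^\delta\mu\,(a')^2N^2 .
\end{align*}
A probability is at most its square root, so the lemma follows from the definition of $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:all}(ii)]
Since $\mu\lambda^2=B^{(3\delta-d)/2}$, Lemma \ref{lm:reverse} and \eqref{aprime} give, for $\varepsilon_0\le\frac1{50}$,
\[
a^2\le4V^{11}B^{5\delta/2-d/4}\,a^2\le V^{12}\,2^{-d/5}\,a^2 .
\]
For $0<t<1$ we have $\#\ball(0,td)\le t^{-td}\sum_{y\in\Z^d}t^{|y|}=t^{-td}\big(\frac{1+t}{1-t}\big)^d$. Taking $t=720\varepsilon_0$ shows that $\frac1d\log V\to0$ as $\varepsilon_0\to0$, uniformly in $d$. Thus $V^{12}2^{-d/5}<1$ for a small absolute $\varepsilon_0$, and $a=0$.
\end{proof}

\subsection{Fixed dimension}

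Fix $d,B\ge2$, take $r=d$, and put $\sigma:=B^{d-1}\lambda^2=B^{\delta-1}$. In this subsection the constants $C$ depend only on $d$ and $B$. We count neighbouring pairs across a face, as in \cite{CCD}; a supermartingale argument also underlies the proof of \eqref{PScond} in \cite{PS}. What we need is an estimate which is uniform in the offspring distribution.

Let $X,X'$ be cells of generation $0$ with $|X-X'|=1$. Let $\Pi_s$ be the set of pairs $e=(y,y')$ of subcells of $X$ and $X'$, of generation $s$, with $|y-y'|=1$. Distinct pairs have no cell in common, and each pair has $B^{d-1}\ge2$ children in $\Pi_{s+1}$. For $b>0$, set
\[
m_e:=b\,\sigma^{-s}N_s(y)N_s(y'),\qquad m^*_s:=\max_{e\in\Pi_s}m_e .
\]

\begin{lemma}\label{lm:face}
For every $\eta>0$,
\[
\lim_{S\to\infty}\frac1S\sum_{s=1}^S\PP(m_s^*>\eta)=0,
\]
uniformly over all offspring distributions, and all $b$ and families of roots with $m_0^*\le4$.
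\end{lemma}

\begin{proof}
For $e\in\Pi_s$, let $\xi_e$ be the sum and $\xi^*_e$ the maximum of $m_{e'}$ over the children $e'$ of $e$. Given $\cF_s$, the $\xi_e$ are independent with means $m_e$. So $M_s:=\sum_{e\in\Pi_s}m_e$ is a martingale, with $M_0\le4$. Put
\[
p_e:=\PP\big(|\xi_e-m_e|>\eta/10\,\big|\,\cF_s\big),\qquad c_\eta:=\min_{|t|\ge\eta/10}(e^{-t}-1+t)>0 .
\]
Then $\EE[e^{-M_{s+1}}|\cF_s]\ge e^{-M_s}\prod_e(1+c_\eta p_e)$. Taking expectations and summing over $s$,
\begin{equation}\label{jumps}
\sum_{s\ge0}\EE\Big[e^{-M_s}\sum_{e\in\Pi_s}p_e\Big]\le\frac1{c_\eta}.
\end{equation}

Call $e$ \emph{bad} if $\xi^*_e>\max(\eta,\frac34m_e)$. If $m_e\le\eta/2$, this has conditional probability at most $p_e$. Suppose now that $m_e>\eta/2$. If $e$ is bad and $|\xi_e-m_e|\le\eta/10$, then $\xi_e^*>\frac58\xi_e$. Let $T,T'$ be the total numbers of children of the particles in the two cells of $e$, and let $\tau>0$.

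By the law of large numbers and $B^{d-1}\ge2$, there is $T_0=T_0(d,B,\tau)$ such that, given $T$ and $T'$ both larger than $T_0$, the event $\xi^*_e>\frac58\xi_e$ has probability at most $\tau$. Given $\min(T,T')\le T_0$, we have $\xi_e=0$ with probability at least $2^{-T_0}$, and in that case $|\xi_e-m_e|>\eta/10$. Hence $\PP(\min(T,T')\le T_0\,|\,\cF_s)\le2^{T_0}p_e$. Whatever the value of $m_e$, we obtain
\[
\PP(e\text{ is bad}\,|\,\cF_s)\le(1+2^{T_0})\,p_e+2\tau m_e/\eta .
\]

Let $K>\eta$, and let $t$ be the smallest integer with $(\frac34)^tK\le\eta$. Call the generation $s$ \emph{irregular} if $M_s>K$ or some $e\in\Pi_s$ is bad. By the last display and \eqref{jumps},
\[
\frac1S\sum_{s=0}^{S-1}\PP(s\text{ is irregular})\le\frac4K+\frac{8\tau}\eta+\frac{(1+2^{T_0})e^K}{c_\eta S}.
\]
If $s\ge t$ and $m^*_s>\eta$, then one of the generations $s-t,\ldots,s-1$ is irregular. The average in the lemma is thus at most $t/S$ plus $t$ times the above bound. We let $S\to\infty$, then $\tau\to0$, and then $K\to\infty$, noting that $t/K\to0$.
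\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:all}(iii)]
We shall choose an integer $S=S(d,B)\ge5$, and take $\varepsilon(d,B)$ such that $B^{S\varepsilon(d,B)}=2$. Enlarging $Z$, we may assume that $\sigma^S=2$. Consider $N$ roots in $\ball(x,7d)$, and write $u:=aN$ and $G:=G_0(x,6d)$. We will prove that
\begin{equation}\label{goal}
\PP(G)\le u/2 .
\end{equation}
This gives $a\le a/2$, as required. We may assume that $u<2$.

Let $5\le s\le S$. Call a pair $(y,y')$ of cells of generation $s$ \emph{straddling} if $|y-y'|\le121d$ and their ancestors in generation $0$ are distinct cells of $\ball(x,7d)$. Its \emph{weight} is $w(y,y'):=a^2N_s(y)N_s(y')$. There are at most $CB^{s(d-1)}$ straddling pairs, each of mean weight at most $u^2\lambda^{2s}$. Summing over these pairs, we get
\begin{equation}\label{weight}
\EE\sum w\le Cu^2 .
\end{equation}
We claim that
\begin{equation}\label{square}
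\PP(G\,|\,\cF_s)\le C\sum w^2 .
\end{equation}
Let $f(y)$ be a cell maximizing $N_s$ on $\ball(y,60d)$. Lemma \ref{lm:extract} with $k=4$ and \eqref{defa} give
\[
\PP\big(G_s(y,60d)\,\big|\,\cF_s\big)\le C\big(aN_s(f(y))\big)^4 .
\]
Let $P$ realize $G^n_0(x,6d)$. By \eqref{dist}, the ends of $P_s$ are at distance at least $5dB^s>120d$, so $G^n_s(y,60d)$ occurs for all $y\in P_s$.

The cells $f(y)$, $y\in P_s$, cannot all be subcells of one cell $X$ of generation $0$. Indeed, one end of $P_0$ is at distance at least $3d$ from $X$, so one end of $P_s$ is at distance at least $2dB^s>60d$ from the subcells of $X$. Therefore, on $G$, there are $y,y'$ with $|y-y'|\le d$ such that $(f(y),f(y'))$ is straddling and both $G_s(y,60d)$ and $G_s(y',60d)$ occur. For given $y,y'$, the conditional probability that both occur is at most
\[
C\min\big\{aN_s(f(y)),\,aN_s(f(y'))\big\}^4\le C\,w\big(f(y),f(y')\big)^2 .
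\]
Each straddling pair arises from at most $C$ pairs $(y,y')$, and \eqref{square} follows.

Since $\min(1,C\sum w^2)\le\sqrt C\sum w$, \eqref{weight} and \eqref{square} yield a constant $C_1=C_1(d,B)$ such that, for all $\eta>0$ and $5\le s\le S$,
\begin{equation}\label{two}
\PP(G)\le C_1u^2,\qquad\PP(G)\le C_1\eta+\PP(\max w>\eta).
\end{equation}

To estimate the last probability, let $t\ge5$ satisfy $B^t>121d$, and let $t\le s\le S$. Consider first the straddling pairs whose ancestors in generation $s-t$ differ in two or more coordinates. For such a pair, one coordinate of $y$ takes at most $C$ values and another at most $CB^{s-t}$. So there are at most $CB^{s(d-1)-t}$ of these pairs, and their total weight has mean at most $CB^{-t}$.

Every other straddling pair descends from some $e\in\Pi_{s-t}$, for one of at most $C$ choices of neighbours $X,X'$. Fix $X,X'$ and condition on $\cF_{s-t}$. The $B^{2dt}$ pairs of subcells of generation $s$, one in each cell of $e$, have identically distributed weights. Let $q_e$ be the probability that a given one exceeds $\eta$. The probability that some such pair, for some $e$, has weight above $\eta$ is at most $\min(1,B^{2dt}\sum_eq_e)$. On the other hand, each $e$ has a descendant in $\Pi_s$, and distinct pairs $e$ evolve independently. With $b=a^2$, and since $\sigma^s\le2$,
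\[
\PP(m^*_s>\eta/2\,|\,\cF_{s-t})\ge1-e^{-\sum_eq_e}\ge\tfrac12\min\Big(1,\sum_eq_e\Big).
\]
Altogether,
\[
\PP(G)\le C_1\eta+\frac{CB^{-t}}\eta+2B^{2dt}\sum_{X,X'}\PP(m_s^*>\eta/2).
\]
Choose $\eta$ small and then $t$ large. Then average over $t\le s\le S$ and choose $S$ large by Lemma \ref{lm:face}, which applies because $m_0^*\le u^2\le4$. These choices depend only on $d$ and $B$, and can be made so that $\PP(G)\le1/(4C_1)$. The geometric mean of this bound and the first bound in \eqref{two} is \eqref{goal}.
\end{proof}

\section{Proof of the disconnectedness in Proposition \ref{pp:sharp}}

From now on $B=2$ and \eqref{assumption} holds. In this section $\gamma\in(\gamma_*,\frac12)$ and $\lambda\le\theta:=2^{-\gamma d}$, with $d$ large enough that $\theta\le\frac12$. Constants do not depend on $d$. Put
\[
r:=\lfloor(1-2\gamma)d\rfloor,\qquad\Delta:=\sum_{j\le r}\binom dj,\qquad\eta:=\gamma-h(1-2\gamma)>0 .
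\]
Then $\delta\le(1-2\gamma)d$, and the usual entropy bound on binomial sums gives
\begin{equation}\label{Delta}
2^r\theta\le\Delta\theta\le2^{-\eta d}.
\end{equation}

\begin{lemma}\label{lm:tuples}
Start from $N$ roots, and let $y_1,\ldots,y_j$ be cells of generation $s\ge2$, not necessarily distinct. The mean number of $j$-tuples of distinct particles $(v_1,\ldots,v_j)$ with $v_i$ in $y_i$ is at most
\[
C\,N\theta^s\prod_{i=2}^j\Big(\theta\,\#\{l<i:\pi y_l=\pi y_i\}+2j\theta^2+N\theta^s\Big),
\]
where $C$ depends only on $j$ and $A_1,\ldots,A_j$.
\end{lemma}

\begin{proof}
Fix the shape and the roots of the ancestral forest of the tuple. Suppose that it has $e$ edges and that its vertices have out-degrees $k_v$. If it is compatible with the cells $y_i$, the mean number of corresponding tuples is
\[
2^{-de}\prod_v\EE\big[Z(Z-1)\cdots(Z-k_v+1)\big]\le C\theta^e,
\]
because fewer than $j$ vertices have $k_v\ge2$.

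Now build the forest by adding the ancestral lines of $v_1,\ldots,v_j$ in turn. The $i$-th line adds $g\in\{1,\ldots,s\}$ edges, and $g=s$ for $i=1$. If $g=s$, it is attached to one of the $N$ roots. If $1<g<s$, it is attached to one of at most $j$ vertices. If $g=1$, it is attached to the parent of some $v_l$ with $l<i$ and $\pi y_l=\pi y_i$. Summing $\theta^g$ over these possibilities gives the bound.
\end{proof}

For a cell $y$ of generation $n$, let $\bar N_n(y):=N_n(y+\{-1,0,1\}^d)$. Let $s\ge2$ and $L:=2^s$. Let $E_n(y)\in\cF_{n+s}$ be the event that there are $L$ distinct particles of generation $n+s$, in cells $y_1,\ldots,y_L$, such that $y_1$ is a subcell of $y$ and
\begin{equation}\label{step}
|y_i-y_{i-1}|_\infty\le1,\qquad|y_i-y_{i-1}|\le r\qquad\text{for all }i\ge2 .
\end{equation}

\begin{lemma}\label{lm:lyap}
There is $s=s(\gamma)$ such that, for all large $d$, every family of roots and every cell $x$ of generation $0$,
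\[
\EE\Big[\mathbf 1_{E_0(x)}\sum_y\bar N_s(y)^3\Big]\le\frac12\,\bar N_0(x)^3,
\]
where the sum is over the subcells $y$ of $x$ of generation $s$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $s$ and $(A_j)$. Only the $N:=\bar N_0(x)$ roots in $x+\{-1,0,1\}^d$ contribute to the left side. We delete the others and assume that $N\ge1$. By Lemma \ref{lm:tuples}, for $q\in\{3,6\}$,
\begin{equation}\label{moments}
\EE\big[\bar N_s(y)^q\big]\le C\,3^{qd}\max(1,N\theta^s)^q .
\end{equation}

{\bf First case:} $N\theta^s>\theta^2$. Then $\max(1,N\theta^s)\le N\theta^{s-2}$, and the left side is at most
\[
C\big(27\cdot2^{s-3\gamma(s-2)}\big)^dN^3 .
\]
Since $3\gamma>1$, the quantity in parentheses is less than $1$ for large $s$.

{\bf Second case:} $N\theta^s\le\theta^2$. Given $y_{i-1}$, at most $2^r\Delta$ cells $y_i$ satisfy \eqref{step}. At most $\Delta$ of them have a prescribed parent, because the integers $k-1$ and $k+1$ never have the same dyadic parent. So in Lemma \ref{lm:tuples} with $j=L$, the sum over $y_i$ of the $i$-th factor is at most
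\[
L\Delta\theta+3L\,2^r\Delta\theta^2\le4L\,2^{-\eta d},
\]
by \eqref{Delta}. Summing over $y_L,\ldots,y_1$ in this order gives $\PP(E_0(x))\le C\,2^{sd-\eta(L-1)d}$. By the Cauchy--Schwarz inequality and \eqref{moments}, the left side is at most
\[
C\big(27\cdot2^{3s/2-\eta(2^s-1)/2}\big)^d .
\]
Again the quantity in parentheses is less than $1$ for large $s$. We fix $s$ suitable for both cases and then take $d$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:sharp}(i)]
Fix $n\ge0$. For $j\ge0$, let
\[
U_j:=\sum_{y_0,\ldots,y_j}\bar N_{n+js}(y_j)^3\prod_{i<j}\mathbf 1_{E_{n+is}(y_i)},
\]
where $y_i$ is a cell of generation $n+is$ and $y_{i+1}$ is a subcell of $y_i$. We have $\EE[U_0]<\infty$, and $\EE[U_{j+1}]\le\frac12\EE[U_j]$ by Lemma \ref{lm:lyap} and the branching property. As $U_j$ is an integer, almost surely $U_j=0$ for all large $j$.

Suppose that a connected subset of $F$ contains two points $z\ne z'$. Choose a line of descent $(u_m)_{m\ge0}$ with $z\in F(u_m)$ for all $m$. There is a self-avoiding path in $\cG_m$ from $u_m$ to a particle whose cube contains $z'$, and it has at least $2^m|z-z'|_\infty$ vertices. By Lemma \ref{lm:edge}, its steps satisfy \eqref{step}. So for $n$ large, the cells of the particles $u_{n+is}$ show that $U_j\ge1$ for all $j$. For each $n$ this has probability zero.
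\end{proof}

\section{Proof of the percolation in Proposition \ref{pp:sharp}}

Let $0<\gamma<\gamma'<\gamma_*$, and put $x_*:=1-2\gamma_*$ and $r:=\lfloor x_*d\rfloor$. We construct a probability measure of bounded energy on nested chains of cells, and then apply the second moment method. For this use of random paths in percolation, see Cox and Durrett \cite{CD}, Lyons \cite{Lyons}, and Benjamini, Pemantle and Peres \cite{BPP}. The building block is a well-spread bridge in the hypercube.

\begin{lemma}\label{lm:bridge}
There is an integer $k=k(\gamma')$ with the following property. For all large $d$ and all $v,v'\in\{0,1\}^d$, there is a random sequence $v=Y_0,Y_1,\ldots,Y_k=v'$ in $\{0,1\}^d$, with $|Y_i-Y_{i-1}|\le r$, such that
\[
\PP(Y_{i_1}=v_1,\ldots,Y_{i_j}=v_j)\le2^{-\gamma'dj}
\]
for all $0<i_1<\cdots<i_j<k$ and all $v_1,\ldots,v_j$.
\end{lemma}

\begin{proof}
We add vectors modulo $2$. By \eqref{gammastar}, we can choose $x\in(0,x_*)$ with $h(x)>\gamma'$. Let $\xi_1,\xi_2,\ldots$ be independent and uniform among the vectors with $\lfloor xd\rfloor$ ones, and put
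\[
b_g:=\max_y\PP(\xi_1+\cdots+\xi_g=y).
\]
This is nonincreasing in $g$, and $b_1=2^{-h(x)d+o(d)}$. The law of $\xi_1$ is at most $d+1$ times the product Bernoulli law of parameter $\lfloor xd\rfloor/d$. Thus
\[
b_g\le(d+1)^g\Big(\frac{1+(1-2\lfloor xd\rfloor/d)^g}2\Big)^d .
\]
As $\gamma_*<\frac12$, there is $g_0$ such that $b_{g_0}\le2^{-(\gamma_*+1/2)d}$ for all large $d$. Fix $k$ with $g_0/k<h(x)-\gamma'$ and $1/k<x_*-x$. Considering $g<g_0$ and $g\ge g_0$ separately, we get for large $d$,
\begin{equation}\label{gap}
2^{g\lceil d/k\rceil}\,b_g\le2^{-\gamma'd},\qquad1\le g\le k/2 .
\end{equation}

Partition the coordinates into blocks $I_1,\ldots,I_k$ of size at most $\lceil d/k\rceil$. Let $\zeta:=v+v'+\xi_1+\cdots+\xi_k$, and define
\[
Y_i:=Y_{i-1}+\xi_i+\zeta\,\mathbf 1_{I_i}.
\]
Then $Y_k=v'$, and the steps have length at most $xd+\lceil d/k\rceil\le r$.

The times $i_1,\ldots,i_j$ cut the $k$ steps into $j+1$ intervals, at least $j$ of which have length $g\le k/2$. On the event in the statement, the sum of the $\xi_i$ over such an interval takes a prescribed value outside the $g$ corresponding blocks. These $j$ conditions are independent, and by \eqref{gap} each has probability at most $2^{-\gamma'd}$.
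\end{proof}

A \emph{chain} of generation $n$ is a sequence of distinct cells in $\{0,\ldots,2^n-1\}^d$ satisfying \eqref{step} with the present value of $r$, whose first and last cells have first coordinate $0$ and $2^n-1$ respectively.

\begin{lemma}\label{lm:energy}
Let $K\ge1$. For all large $d$ there is a random sequence $(\Gamma_n)_{n\ge0}$, where $\Gamma_n$ is a chain of generation $n$, with the following properties. The parent of every cell of $\Gamma_{n+1}$ is in $\Gamma_n$, and every cell of $\Gamma_n$ has between $1$ and $k+1$ children in $\Gamma_{n+1}$. Moreover, if $(\Gamma'_n)$ is an independent copy and $O_n:=\#(\Gamma_n\cap\Gamma'_n)$, then
\[
\EE\big[(K2^{\gamma d})^{O_1+\cdots+O_n}\big]\le2,\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_0$ consist of the cell $0$. Given $\Gamma_n=(y_1,\ldots,y_m)$, add the auxiliary cells $y_0:=y_1-e_1$ and $y_{m+1}:=y_m+e_1$, where $e_1$ is the first unit vector. Independently for $0\le i\le m$, choose uniformly a pair consisting of a child of $y_i$ and a child of $y_{i+1}$, among the pairs whose difference is $y_{i+1}-y_i$. We call this pair a \emph{link}. The number of possible pairs is
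\[
2^{d-|y_{i+1}-y_i|}\ge2^{d-r}\ge2^{2\gamma'd}.
\]
Each $y_i$, $1\le i\le m$, now has an entrance child and an exit child. Identify its children with $\{0,1\}^d$, join the entrance to the exit by an independent bridge from Lemma \ref{lm:bridge}, and erase the loops of this bridge. The concatenation of the resulting paths is a chain $\Gamma_{n+1}$.

We claim that for every set $A$ of cells of generation $n+1$,
\begin{equation}\label{spread}
\PP(A\subset\Gamma_{n+1}\,|\,\Gamma_0,\ldots,\Gamma_n)\le q^{\#A},\qquad q:=(k+1)2^{-\gamma'd}.
\end{equation}
Assign to each cell of $A$ a time in $\{0,\ldots,k\}$ at which the bridge of its parent is to visit it. There are $(k+1)^{\#A}$ assignments. The cells with time $0$ or $k$ are determined by the links. A link accounts for at most two of them, and contains a prescribed one with probability at most $2^{-2\gamma'd}$. Given the links, Lemma \ref{lm:bridge} provides a factor $2^{-\gamma'd}$ for each of the other cells. This proves \eqref{spread}.

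Let $z:=K2^{\gamma d}$. Condition on $\Gamma_0,\ldots,\Gamma_n$ and on the whole sequence $\Gamma'$. At most $(k+1)O_n$ cells of $\Gamma'_{n+1}$ have their parent in $\Gamma_n$. Expanding over the subsets $A$ of these cells and using \eqref{spread}, we see that the conditional mean of $(2z)^{O_{n+1}}$ is at most
\[
(1+2zq)^{(k+1)O_n}\le2^{O_n}
\]
for large $d$, since $zq\to0$. Hence $\EE[z^{O_1+\cdots+O_n}2^{O_n}]$ is nonincreasing in $n$. It equals $2$ for $n=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:sharp}(ii)]
The cubes of a chain form a connected compact set meeting the two opposite faces. A Hausdorff limit of such sets has the same properties. Since the sets $F_n$ decrease, it suffices to bound from below, uniformly in $n$, the probability that all the cells of some chain of generation $n$ are occupied. We take $(\Gamma_n)$ independent of the model, and write $\mathsf E$ for the expectation over the chains alone.

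For Mandelbrot percolation, let
\[
W:=\mathsf E\big[p^{-(\#\Gamma_1+\cdots+\#\Gamma_n)}\,\mathbf 1_{\{\text{all the cells of }\Gamma_1,\ldots,\Gamma_n\text{ are retained}\}}\big].
\]
Then $\EE[W]=1$ and $\EE[W^2]=\mathsf E[p^{-(O_1+\cdots+O_n)}]\le2$ by Lemma \ref{lm:energy}. Thus $\PP(W>0)\ge\frac12$.

For the particle system, put $f_j:=\mu^{-j}\,\EE[Z(Z-1)\cdots(Z-j+1)]$. Since $\mu\ge2^{d/2}$, Jensen's inequality and \eqref{assumption} give, for large $d$,
\[
\tfrac12\le(1-j/\mu)^j\le f_j\le A_j,\qquad1\le j\le2k+2 .
\]
Let $\mathcal T$ be the tree formed by the cells of $\Gamma_0,\ldots,\Gamma_n$. An \emph{embedding} of $\mathcal T$ assigns to each of its cells a particle in that cell, in a way that preserves the parent relation. For fixed $\mathcal T$, the number $\mathcal N(\mathcal T)$ of embeddings has mean $\prod_yf_{j(y)}\lambda^{j(y)}$. Here the product is over the cells $y\in\mathcal T$ of generation less than $n$, and $j(y)$ is the number of children of $y$ in $\mathcal T$. Let $W(\mathcal T)$ be $\mathcal N(\mathcal T)$ divided by its mean, and let $W:=\mathsf E[W(\mathcal T)]$. Then $\EE[W]=1$.

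Consider embeddings of two such trees $\mathcal T$ and $\mathcal T'$. The cells to which they assign the same particle form a subtree $\mathcal S\subset\mathcal T\cap\mathcal T'$ containing the root. The pairs of embeddings with a given $\mathcal S$ correspond to the injective embeddings of the tree obtained by gluing $\mathcal T$ and $\mathcal T'$ along $\mathcal S$. Write $i(y)$ and $j'(y)$ for the numbers of children of $y$ in $\mathcal S$ and in $\mathcal T'$, and put $K:=4\max_{j\le2k+2}A_j$. Then
\begin{align*}
\EE[W(\mathcal T)W(\mathcal T')]&=\sum_{\mathcal S}\prod_y\frac{f_{j(y)+j'(y)-i(y)}}{f_{j(y)}f_{j'(y)}}\,\lambda^{-i(y)}\\
&\le K\sum_{\mathcal S}(K/\lambda)^{\#\mathcal S-1}\le K\,(1+K/\lambda)^{O_1+\cdots+O_n},
\end{align*}
where the product is over the cells of $\mathcal S$ of generation less than $n$. Since $1+K/\lambda\le2K2^{\gamma d}$, Lemma \ref{lm:energy} applied with $2K$ gives $\EE[W^2]\le2K$. Hence $\PP(W>0)\ge1/(2K)$ for every $n$, and $F$ percolates with at least this probability.
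\end{proof}

\end{document}
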